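# Minimax Quickest Change Detection in Large-Scale Data Streams via Capacity-Achieving Shrinkage Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quickest detection of a mean change affecting at most $r$ of $K$ independent normal data streams, subject to an average run length $A$ to false alarm. For fixed $K$, and with known lower bounds on the local changes, Wang and Mei bounded the second-order term of the information-weighted delay by $\frac r2\log\log A$. They conjectured that this coefficient is optimal and left the case $K\to\infty$ open. We determine the minimax second-order term, with its exact constant, when $K$, $r$, $A$ and the size of the change vary jointly. It is the capacity of a Gaussian channel with duty cycle $r/K$ under a power constraint. A Shiryaev–Roberts mixture of shrunken capacity-achieving priors attains it, needs no lower bounds on local changes, and adapts to the sparsity and the size of the change. We give closed forms in all regimes but one, and we prove the conjecture for almost every post-change mean.

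## 1. Introduction

A sensor network or surveillance system must often react to an event that disturbs an unknown subset of many data streams by unknown amounts. The classical theory of Lorden [1], Pollak [2] and Lai [3] gives an optimal delay of about $(\log A)/I$, where $A$ is the average run length (ARL) to false alarm and $I$ is the Kullback–Leibler information of the change. With many streams, the time spent learning the change can exceed this first-order term; see Mei [4] and Xie and Siegmund [5].

Wang and Mei [6] reduced the learning cost by shrinkage estimation. Suppose that $K$ is fixed and that each of the $r$ affected means exceeds a known threshold in absolute value. For hard thresholding, their main theorem gives
$$I\times\text{delay}\le \log A+\big(\tfrac r2+o(1)\big)\log\log A .$$
They conjectured that $r$ cannot be replaced by a smaller number, and they noted that the case $K\to\infty$ was open.

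The other available results are of two kinds. For fixed $K$ without sparsity, the minimax expansion $\log A+\frac K2\log\log A+O(1)$ goes back to Siegmund and Yakir [7]; see the survey [8]. Halme, Veeravalli and Koivunen [9] lower the second-order term on a prescribed subspace, and Halme, Poor and Koivunen [10] obtain an $O((\log\log A)^2)$ remainder with a recursive rule.

For $K\to\infty$, the closest work is that of Chan [11], continued in [12]. There the affected streams share one positive shift, and $r$ and $\log A$ are mainly taken to be powers of $K$. Chan finds the sharp first-order constant at intermediate sparsity and the polynomial exponent of the delay for sparser changes. Chen, Wang and Samworth [13] allow arbitrary sparse shifts, with bounds that do not have sharp constants.

The objective of this paper is one expansion, with matching upper and lower bounds, that covers fixed and growing $K$ and every sparsity level. For arbitrary $r$-sparse changes with Euclidean norm between $\rho$ and $2\rho$, we show that the minimax value of $I\times\text{delay}$ is
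$$\log(A\rho^2)+(1+o(1))\Psi ,$$
where $\Psi$ is a channel capacity. We assume only that the delay is negligible compared with $A$ and that the second-order term amounts to many observations. For example, if $\rho$ is fixed and $\log K$ and $r$ are $o(\log A)$, then
$$\Psi\sim r\log\frac Kr+\frac r2\log\frac{\log A}{r}.$$
To our knowledge, no sharp second-order term was previously known for growing $K$.

From the viewpoint of information theory, this is a change detection counterpart of the redundancy–capacity theorem of universal coding [14, 15]. Least favorable mixtures play a similar role in growth-optimal testing [16], and our almost-everywhere bound is modelled on Rissanen's [17]. To pass between expected log-likelihood ratios and detection probabilities we use Borell's reverse hypercontractivity [18]. Nagda and Wein [19] have used that inequality to amplify the power of Gaussian tests, and the last step of our lower bound is an argument of that type.

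Section 2 formulates the problem and reviews the channel. Section 3 defines the scheme, and Section 4 states its properties. Section 5 gives a numerical illustration and Section 6 concludes. The main result, Theorem 2, is proved in the Appendix.

## 2. Problem Formulation and Background

### 2.1 Problem formulation

We observe independent vectors $X_1,X_2,\ldots\in\mathbb R^K$, generating the filtration $(\mathcal F_n)$. Under $\mathbf P_{\mu,\nu}$ they are normal with identity covariance, with mean $0$ for $n<\nu$ and mean $\mu$ for $n\ge\nu$. Under $\mathbf P_\infty$ there is no change. Lorden's delay of a stopping time $T$ is
$$D_\mu(T)=\sup_{\nu\ge1}\operatorname{ess\,sup}\mathbf E_{\mu,\nu}\big[(T-\nu+1)^+\mid\mathcal F_{\nu-1}\big].$$
Let $|\mu|$ be the Euclidean norm, $\|\mu\|_0$ the number of nonzero coordinates, and $I(\mu)=|\mu|^2/2$. For an integer $1\le r\le K$ and $\rho>0$, put
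$$\Theta(r,\rho)=\{\mu:\|\mu\|_0\le r,\ \rho\le|\mu|\le2\rho\},\qquad 
\mathcal D=\inf_{T:\ \mathbf E_\infty T\ge A}\ \sup_{\mu\in\Theta(r,\rho)}I(\mu)D_\mu(T).$$
Throughout, $Z$ is a standard normal variable or vector, $\gamma$ is its law, and $\mathrm{KL}$ is Kullback–Leibler divergence.

### 2.2 Review of the Gaussian channel with a duty cycle

Let $\pi$ be a law on $\mathbb R$ with finite second moment. The density of $\pi*\gamma$ relative to $\gamma$ is $f_\pi(y)=\int e^{\theta y-\theta^2/2}\pi(d\theta)$. Set
$$J(\pi)=\mathrm{KL}(\pi*\gamma\,\|\,\gamma),\qquad \mathcal I(\pi)=\tfrac12\textstyle\int\theta^2d\pi-J(\pi).$$
Then $\mathcal I(\pi)$ is the mutual information between $\vartheta\sim\pi$ and $\vartheta+Z$. It is concave in $\pi$, and $J$ is convex. For real $r,s>0$ define
$$\Gamma_r(s)=K\sup\Big\{\mathcal I(\pi):\ \pi(\theta\ne0)\le \frac rK,\ \int\theta^2d\pi\le \frac sK\Big\},\qquad H_r(s)=\frac s2-\Gamma_r(s).$$

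For $r<K$, Zhang, Li and Guo [20, Theorem 1] proved that the supremum is attained by a unique law $\pi_{r,s}$, which is symmetric and has second moment $s/K$. For $r\ge K$ the same holds with $\pi_{r,s}=N(0,s/K)$, and $\Gamma_r(s)=\frac K2\log(1+s/K)$. In particular $H_r(s)=KJ(\pi_{r,s})\ge0$. Write
$$G_{r,s}(y)=\sum_{k=1}^K\log f_{\pi_{r,s}}(y_k),\qquad y\in\mathbb R^K.$$

**Lemma 1.** *(a) $\Gamma_r(s)$ is nondecreasing in $r$ and $s$. For $\lambda\ge1$,*
$$\Gamma_r(\lambda s)\le\Gamma_{\lambda r}(\lambda s)\le\lambda\Gamma_r(s),\qquad H_r(\lambda s)\ge H_{\lambda r}(\lambda s)\ge\lambda H_r(s).$$

*(b) For $r\le K$ and $0<p\le1$,*
$$\frac r2\log\Big(1+\frac sr\Big)\le\Gamma_r(s)\le U_r(s):=r\log\frac{eK}r+\frac r2\log\Big(1+\frac sr\Big),\tag{1}$$
$$H_r(s)\le\frac rp\Big(\frac rK\Big)^p\exp\Big\{\frac{p(1+p)s}{2r}\Big\}.\tag{2}$$

*(c) Let $\theta\in\mathbb R^K$ and $\|\theta\|_0\le r$. Then $\mathbf E\,G_{r,s}(\theta+Z)\ge\frac12\min\{|\theta|^2,s\}-\Gamma_r(s)$.*

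*Proof.* (a) If $\pi$ is feasible for $(\lambda r,\lambda s)$, then $\lambda^{-1}\pi+(1-\lambda^{-1})\delta_0$ is feasible for $(r,s)$. Apply the concavity of $\mathcal I$.

(b) The lower bound in (1) is (a) with $\lambda=K/r$. For the upper bound, let $\varepsilon=\pi(\theta\neq0)$ and condition on $1\{\vartheta\ne0\}$. This gives
$$\mathcal I(\pi)\le\varepsilon\log\frac e\varepsilon+\frac\varepsilon2\log\Big(1+\frac s{K\varepsilon}\Big),$$
and the right side increases in $\varepsilon\le1$.

For (2), take $\pi=(1-\varepsilon)\delta_0+\varepsilon\delta_{\sqrt u}$ with $\varepsilon=r/K$ and $u=s/r$. Since $\mathbf E\log f_\pi(Z)\le0$, we have $H_r(s)\le KJ(\pi)\le r\,\mathbf E\log(1+\varepsilon e^{u/2+\sqrt uZ})$. The inequality $(1+x)^p\le1+x^p$ and Jensen's inequality give
$$\mathbf E\log\big(1+\varepsilon e^{u/2+\sqrt uZ}\big)\le p^{-1}\log\big(1+\varepsilon^pe^{p(1+p)u/2}\big),\tag{3}$$
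and (2) follows.

(c) We use the classical saddle-point argument [14]. Suppose that $|\theta|^2\le s$. The empirical law $\pi'$ of the coordinates of $\theta$ is feasible, and so is $\pi_\varepsilon=(1-\varepsilon)\pi_{r,s}+\varepsilon\pi'$. Recall that $\mathcal I(\pi)=\min_P\int\mathrm{KL}(N(x,1)\|P)\,\pi(dx)$, with the minimum at $P=\pi*\gamma$. Hence
$$\mathcal I(\pi_{r,s})\ge\mathcal I(\pi_\varepsilon)\ge(1-\varepsilon)\mathcal I(\pi_{r,s})+\frac\varepsilon K\sum_k\mathrm{KL}\big(N(\theta_k,1)\,\|\,\pi_\varepsilon*\gamma\big).$$
So the last sum is at most $\Gamma_r(s)$. Letting $\varepsilon\downarrow0$, lower semicontinuity yields $|\theta|^2/2-\mathbf EG_{r,s}(\theta+Z)\le\Gamma_r(s)$.

If $|\theta|^2>s$, consider the convex function $c\mapsto\mathbf EG_{r,s}(c\theta+Z)$. It is nonpositive at $0$ and at least $H_r(s)\ge0$ at $c=\sqrt s/|\theta|$. It is therefore at least $H_r(s)$ at $c=1$. ∎

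By (a), $se^{H_r(s)}$ is continuous and strictly increasing from $0$ to $\infty$. We may thus define $t$, $L$ and $\Psi$ by
$$t\,e^{H_r(t)}=A\rho^2,\qquad L=H_r(t),\qquad\Psi=\Gamma_r(t).\tag{4}$$
Note that $t=2(L+\Psi)$ and $\log(A\rho^2)=L+\log t$. One may read $t/\rho^2$ as a detection window and $e^{-L}=(t/\rho^2)/A$ as the false alarm probability allowed in that window.

Finally, let $O_\beta F(y)=\mathbf EF(\beta y+\sqrt{1-\beta^2}Z)$ and $\|F\|_p=(\mathbf EF(Z)^p)^{1/p}$, with $\|F\|_0=\exp\mathbf E\log F(Z)$. Borell's inequality [18] states that, for $F\ge0$ on $\mathbb R^K$,
$$\|O_\beta F\|_{p'}\ge\|F\|_p\qquad\text{if } p'\le p<1\text{ and }0\le\beta\le\sqrt{\tfrac{1-p}{1-p'}}.\tag{5}$$
We shall apply it to $F(\beta\theta+\cdot)$, whose image under $O_\beta$ is $(O_\beta F)(\theta+\cdot)$.

## 3. The Proposed Monitoring Scheme

Fix reference values $r_0,\rho_0>0$. The default $r_0=\rho_0=1$ uses no knowledge of the change. The scheme has components $\alpha=(q,i,j)$, where $q\ge10$ is an integer and $i,j\in\mathbb Z$. Their weights $w_\alpha\propto q^{-2}(1+i^2)^{-1}(1+j^2)^{-1}$ sum to one.

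For a given $\alpha$, put $\delta=1/q$, $\lambda=1+\delta$, $r_\alpha=r_0\lambda^i$ and $\rho_\alpha^2=\rho_0^2\lambda^j$. Let $t_\alpha,L_\alpha,\Psi_\alpha$ be given by (4) for $(r_\alpha,\rho_\alpha)$, and set
$$n_\alpha=\lceil\lambda^2t_\alpha/\rho_\alpha^2\rceil,\qquad d_\alpha=\lceil\delta\Psi_\alpha/\rho_\alpha^2\rceil .$$
Let $W_\alpha$ be the average of two product priors on $\mathbb R^K$:

- under $W_\alpha'$, the coordinates are distributed as $\vartheta/\sqrt{n_\alpha}$ with $\vartheta\sim\pi_{r_\alpha,\lambda^4t_\alpha}$;
- under $W_\alpha''$, they are distributed as $\lambda^{-1/2}\vartheta/\sqrt{n_\alpha}$ with $\vartheta\sim\pi_{r_\alpha,\lambda t_\alpha}$.

The first prior keeps the mean learning cost at capacity. The second is linearly shrunken, and this makes a miss within $n_\alpha$ observations exponentially unlikely in any dimension.

Component $\alpha$ starts a new likelihood ratio every $d_\alpha$ steps. Define
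$$\Lambda^\mu_{n,m}=\exp\sum_{\ell=m}^n\big(\mu\cdot X_\ell-I(\mu)\big),\qquad 
R_n=\sum_\alpha w_\alpha d_\alpha\sum_{1\le m\le n,\ d_\alpha\mid m}\int\Lambda^\mu_{n,m}\,W_\alpha(d\mu).$$
The alarm is raised at
$$N_A=\inf\{n\ge1:R_n\ge A\}.$$

## 4. Asymptotic Properties

### 4.1 The ARL to false alarm

Under $\mathbf P_\infty$, the process $R_n-\sum_\alpha w_\alpha d_\alpha\lfloor n/d_\alpha\rfloor$ is a mean-zero martingale, and the subtracted term is at most $n$. Optional stopping gives $\mathbf E_\infty(N_A\wedge n)\ge A\,\mathbf P_\infty(N_A\le n)$. If $N_A$ is almost surely finite, let $n\to\infty$. Otherwise its mean is infinite. This proves the following.

**Theorem 1.** *For all $K$ and $A$, $\ \mathbf E_\infty N_A\ge A$.*

### 4.2 Detection delay

Limits are taken along an arbitrary sequence of problems $(K,r,\rho,A)$ with $1\le r\le K$.

**Theorem 2.** *Suppose that $L\to\infty$ and $\rho^2=o(\Psi)$. Then*
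$$\mathcal D=\log(A\rho^2)+(1+o(1))\,\Psi .\tag{6}$$
*The scheme $N_A$ attains (6) whenever*
$$\kappa:=\log\big(2+|\log(r/r_0)|+|\log(\rho/\rho_0)|\big)=o(\min\{L,\Psi\}).\tag{7}$$
*Both statements also hold for Pollak's delay $\sup_\nu\mathbf E_{\mu,\nu}(T-\nu+1\mid T\ge\nu)$.*

The proof is in the Appendix. By (1), $\Psi\ge\frac12\log(1+t)\to\infty$, so (7) always holds for $(r_0,\rho_0)=(r,\rho)$. For the default scheme and fixed $\rho$, it asks only that $\log\log(3r)=o(\min\{L,\Psi\})$.

For fixed $K$, we obtain the bound of [6] without local thresholds, together with the conjectured converse.

**Corollary 1.** *Fix $K$ and let $A\to\infty$.*

*(a) For every $\mu\ne0$, with $r=\|\mu\|_0$, the default scheme satisfies $I(\mu)D_\mu(N_A)\le\log A+(\frac r2+o(1))\log\log A$.*

*(b) Let $(T_A)$ be any family with $\mathbf E_\infty T_A\ge A$, and fix a set of $r$ streams. For Lebesgue-almost every $\mu$ supported on that set,*
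$$\limsup_{A\to\infty}\frac{I(\mu)D_\mu(T_A)-\log A}{\log\log A}\ge\frac r2 .$$

*Proof.* For fixed $K$ and $\rho$, (1) and (4) give $L\sim\log A$ and $\Psi=\frac r2\log\log A+O(1)$. So (a) follows from Theorem 2.

Suppose that (b) fails. By countable subadditivity, there are $\eta,\rho,A_0>0$ and a subset $E\subset\Theta(r,\rho)$ of the given coordinate subspace, of positive outer measure, on which
$$I(\mu)D_\mu(T_A)\le\log A+(\tfrac r2-\eta)\log\log A\qquad\text{for all }A\ge A_0.$$
Let $\Delta=(\log L)/\sqrt L$. By volume comparison, a maximal $\Delta\rho$-separated subset $\mathcal C$ of $E$ has $|\mathcal C|\asymp\Delta^{-r}$. Thus $\log|\mathcal C|\sim\frac r2\log\log A$, which is $o(L\Delta^2)$. Lemma 3 of the Appendix, with $\delta$ small, gives a contradiction. ∎

An exceptional set is unavoidable in (b). The CUSUM rule tuned to one particular $\mu$ has $I(\mu)D_\mu=\log A+O(1)$ at that point.

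### 4.3 How large is the second-order term?

**Theorem 3.** *Suppose that $L\to\infty$, and put $\sigma=\sqrt{KL}/r$.*

*(a) If $\sigma\to\infty$ and $r=O(L)$, then*
$$\Psi\sim r\log\frac Kr+\frac r2\log\Big(1+\frac Lr\Big).$$

*(b) If $\sigma\to\infty$ and $L=o(r)$, then, with $x=\log(K/L)$ and $y=\log(r/L)$,*
$$\Psi\sim\begin{cases}r\,(x/2-y),&y\ge x/4,\\ r\,(\sqrt x-\sqrt y)^2,&y<x/4.\end{cases}$$

*(c) If $\sigma=O(1)$ and $L=o(K)$, then $\Psi\sim r\operatorname{arcsinh}\sigma$.*

Up to subsequences, the only remaining regime is $r\asymp K\asymp L$. There (1) gives $t\asymp\Psi\asymp K$, and $\Psi/K$ is the capacity at a nondegenerate duty cycle and power. Consequently $\Psi\asymp r\log(1+\sqrt{KL}/r)$ in every regime. This may be compared with the fixed-level testing rate in [21].

When $r$ and $\log A$ are powers of $K$, the constant in (b) is Chan's [11], which extends the boundary of Ingster and of Donoho and Jin [22, 23]. It therefore remains valid for shifts of unequal sizes and signs. The three-point prior used for (c) comes from Ingster's theory of minimax testing [22].

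*Proof.* We pass to subsequences when needed.

(a) Let $V$ be the claimed expression and $U=U_r(t)$. Then $V/r\to\infty$. Since $t\le2L+2U$,
$$V\le U\le V+O(r)+\tfrac r2\log(1+2U/r),$$
so $U\sim V$. By (1), it remains to show that $\Psi\ge(1-o(1))U$.

Suppose that $U=o(t)$. As (4) involves $A$ and $\rho$ only through $A\rho^2$, we may take $\rho=1$. The claim follows by comparing the upper bound in Theorem 2 with the lower bound (15) of the Appendix.

Suppose instead that $t=O(U)$. Then $U\sim r\log(K/r)$ and $K/r\to\infty$. For fixed $p\in(0,1)$, let $s=2(1-p)r\log(K/r)$. By (2), $H_r(s)=o(r)$, which is eventually less than $L$. Hence $t\ge s$ and $\Psi\ge\Gamma_r(s)=s/2-o(r)$. Let $p\downarrow0$.

For (b) and (c) we use the variational formula for relative entropy. For $h\ge0$, put $m(\theta)=\mathbf Eh(\theta+Z)-\mathbf Eh(Z)$. Then, for $\varepsilon>0$,
$$L\ge K\varepsilon\int m\,d\pi_{r,t}-K\log\mathbf Ee^{\varepsilon(h(Z)-\mathbf Eh(Z))}.\tag{8}$$

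(b) The claimed expression is $ru/2$, where
$$u=\max_{0<p\le1}2\Big(\frac x{1+p}-\frac yp\Big)\to\infty .$$
Since $L=o(r)$, it suffices to prove $t\sim ru$. For each fixed $p$, (2) gives $t/r\ge2(\frac x{1+p}-\frac yp)-O(1)$. We may assume that $y/x$ converges. Take $p=1$ if the limit exceeds $1/4$, and a nearly optimal fixed $p$ otherwise. This proves $t\ge(1-o(1))ru$.

For the converse, let $z=2\sqrt u$ if $y\ge x/4$, and $z=\sqrt{2x}$ otherwise. In both cases
$$z^2\le2x,\qquad\zeta:=z-\sqrt u\to\infty,\qquad\sigma e^{-z^2/4}=e^{-\zeta^2/2}.$$
Take $h(s)=(|s|-z)_+^2/4$ and $\varepsilon=\sqrt{L/K}\,e^{z^2/4}\le1$. Since $\mathbf E[h(Z)^2e^{h(Z)}]=O(e^{-z^2/2})$, the last term of (8) is $O(L)$.

The function $m''(\theta)=\frac12\mathbf P(|\theta+Z|>z)$ increases in $|\theta|$, and so does $m(\theta)/\theta^2$. With $v=\sqrt u+2$, it follows that
$$K\int m\,d\pi_{r,t}\ge(t-rv^2)\frac{m(v)}{v^2},\qquad m(v)\ge\tfrac12m''(v-1)\ge\tfrac14\mathbf P(Z>\zeta-1).$$
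Thus (8) gives
$$t\le rv^2\Big(1+O\Big(\frac{e^{-\zeta^2/2}}{\mathbf P(Z>\zeta-1)}\Big)\Big)=(1+o(1))ru .$$

(c) From $H_K(t)\le L=o(K)$ we get $t\le(2+o(1))\sqrt{KL}=o(K)$. Let $\pi$ put mass $r/(2K)$ on each of $\pm\sqrt{t/r}$ and the rest on $0$. Then $f_\pi\ge1-t/(2K)$, so Taylor's formula gives
$$L\le KJ(\pi)\le(1+o(1))\frac K2\,\mathbf E(f_\pi(Z)-1)^2=(1+o(1))\frac{r^2}K\sinh^2\frac t{2r}.$$
Hence $t\ge(2-o(1))r\operatorname{arcsinh}\sigma$. In particular $L=o(t)$ and $\Psi\sim t/2$. This settles the case $\sigma\to0$.

Now let $\sigma\to\sigma_0>0$, and set $u=2\operatorname{arcsinh}\sigma_0$. Let $\ell$ be the tangent at $v=u$ to the convex function $v\mapsto\cosh\sqrt{uv}-1$. It has slope $\ell'>0$, with $\ell(0)\le0$ and $\ell(u)=2\sigma_0^2$. Take
$$h(s)=\min\{e^{-u/2}\cosh(\sqrt u\,s),\ M(1+s^2)\}.$$
As $M\to\infty$, $m(\theta)\to\cosh(\sqrt u\,\theta)-1$ locally uniformly and $\operatorname{Var}h(Z)\to2\sigma_0^2$. Also $m(\theta)\ge2\ell'\theta^2-C$, with $C$ independent of large $M$. Given $\delta>0$, we can therefore fix $M$ so that $m(\theta)\ge\ell(\theta^2)-\delta$ for all $\theta$ and $\operatorname{Var}h(Z)\le2\sigma_0^2+2\delta$.

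Since $m(0)=0$ and $\ell(0)\le 0$, we have $K\int m\,d\pi_{r,t}\ge r(\ell(t/r)-\delta)$. Apply (8) with $\varepsilon=r/K\to0$ and divide by $r^2/K$. The result is $\ell(t/r)\le\ell(u)+2\delta+o(1)$. Hence $\limsup t/r\le u$. ∎

## 5. A Numerical Illustration

The dense example in [6] has $K=r=100$, $A=5000$ and $\rho^2=5$. Solving (4) gives $t\approx57.7$, $L\approx6.1$ and $\Psi\approx22.8$. The second-order term is thus more than twice $\log(A\rho^2)\approx10.1$. Dropping the $o(1)$ in (6) suggests a delay of about $13.2$. The simulated delays reported in [6] for the two best-tuned shrinkage schemes are $14.0$ and $11.1$. This comparison only illustrates the formula, since Theorem 2 is asymptotic and we have not simulated $N_A$.

## 6. Conclusions

The minimax cost of not knowing a sparse normal mean change is a channel capacity. This holds with the exact constant for fixed or growing $K$, whether that cost is smaller or larger than $\log A$.

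Two limitations remain. The scheme is a countable mixture designed to prove attainability, and we make no claim about its computational cost. Also, our remainder is $o(\Psi)$, whereas an $O(1)$ remainder is known for fixed $K$ without sparsity [7]. A recursive scheme attaining (6), and a finer remainder uniform in $K$, would both be of interest.

## Appendix: Proof of Theorem 2

### A. The upper bound

Assume (7). Fix $q\ge10$, and let $\delta=1/q$ and $\lambda=1+\delta$. Constants may depend on $q$. Take any sequence $\mu\in\Theta(r,\rho)$ and write $I=I(\mu)$. Choose $\alpha=(q,i,j)$ with
$$r\le r_\alpha<\lambda r,\qquad\rho_\alpha^2\le|\mu|^2<\lambda\rho_\alpha^2 .$$
Then $\log(1/w_\alpha)=O(\kappa)$ and $|\log(\rho_\alpha^2/\rho^2)|\le2$.

By Lemma 1(a), $H_{r_\alpha}(\lambda(1+2/L)t)\ge L+2$ and $H_{r_\alpha}((1-2/L)t)\le L-2$. So $(1-2/L)t\le t_\alpha\le\lambda(1+2/L)t$. By (4) and Lemma 1(a) again,
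$$L_\alpha=L+O(1),\qquad(1-o(1))\Psi\le\Psi_\alpha\le(\lambda+o(1))\Psi .$$
Write $n=n_\alpha$ and $\theta=\sqrt n\,\mu$. Since $|\mu|^2=o(t)$, eventually
$$\lambda^2t_\alpha\le|\theta|^2\le\lambda^4t_\alpha.\tag{9}$$

Put $b=\log\{A\rho_\alpha^2/(\delta\Psi_\alpha w_\alpha)\}$. Then $w_\alpha d_\alpha e^b\ge A$, so an alarm has been raised once any mixture likelihood ratio of component $\alpha$ reaches $e^b$. We also have $b=L_\alpha+\log(2+2L_\alpha/\Psi_\alpha)+\log(1/(\delta w_\alpha))$. These two expressions and (7) give
$$b=(1+o(1))L,\qquad b\le\log(A\rho^2)+o(\Psi).\tag{10}$$

Work under $\mathbf P_{\mu,1}$. Let $M_0=1$ and $M_k=\int\Lambda^u_{k,1}W_\alpha(du)$, and define
$$\tau=n\wedge\inf\{k\ge1:M_k\ge e^b\}.$$

*Step 1: the probability of a miss.* Let $\beta=\lambda^{-1/2}$ and $G=G_{r_\alpha,\lambda t_\alpha}$, and write $n^{-1/2}\sum_{k\le n}X_k=\theta+Z$. A Gaussian integration shows that
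$$M'':=\int\Lambda^u_{n,1}W_\alpha''(du)=(O_\beta e^G)(\theta+Z).$$
Apply (5) with $p=0$ and $p'=-\delta$. Since $|\beta\theta|^2\ge\lambda t_\alpha$ by (9), parts (c) and (a) of Lemma 1 give
$$\mathbf E(M'')^{-\delta}\le\exp\{-\delta\,\mathbf EG(\beta\theta+Z)\}\le e^{-\delta\lambda L_\alpha}.$$
As $M_n\ge M''/2$, Markov's inequality and (10) yield, eventually,
$$\mathbf P(M_\tau<e^b)\le e^{\delta(b+\log2-\lambda L_\alpha)}\le e^{-\delta^2L/2}.\tag{11}$$

*Step 2: the learning cost.* The process $B_k=M_k/\Lambda^\mu_{k,1}$ is a positive martingale with $B_0=1$ and integrable logarithm. Using $W_\alpha'$, (9) and Lemma 1, we get
$$-\mathbf E\log B_n\le\log2+\Gamma_{r_\alpha}(\lambda^4t_\alpha)\le(\lambda^5+o(1))\Psi .$$
Let $\underline B_k=\min_{0\le l\le k}B_l$ and $V=-\mathbf E\log\underline B_n<\infty$. We use a pathwise inequality of Azéma–Yor type [24]:
$$\frac{B_k}{\underline B_k}-\frac{B_k}{\underline B_{k-1}}\le\log\frac{\underline B_{k-1}}{\underline B_k}.$$
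Both sides vanish unless $B_k$ is a new minimum, and in that case it reads $1-x\le-\log x$. Since $\mathbf E(B_k/\underline B_{k-1})=\mathbf E(B_{k-1}/\underline B_{k-1})$, summation gives $\mathbf E(B_n/\underline B_n)\le1+V$. By Jensen's inequality, $V\le-\mathbf E\log B_n+\log(1+V)$. Therefore
$$V\le(\lambda^5+o(1))\Psi .$$

*Step 3: the mean of $\tau$.* The increments of $\log\Lambda^\mu_{k,1}$ are $I+|\mu|Z_k$, with $Z_k$ independent standard normal. Since $M_{\tau-1}<e^b$, we have $\log\Lambda^\mu_{\tau-1,1}\le b-\log\underline B_n$. Wald's identity gives
$$I\,\mathbf E\tau\le b+V+I+|\mu|\,\mathbf E\max_{k\le n}Z_k\le b+V+I+\sqrt{2|\mu|^2\log n}.$$
By (9), $n\le2t/|\mu|^2$ eventually, so $|\mu|^2\log n\le|\mu|^2\log(2t)+1$. This is $o(\Psi^2)$, because $|\mu|^2=o(\Psi)$ and $\log(1+t)\le2\Psi$. Hence
$$I\,\mathbf E\tau\le b+(\lambda^5+o(1))\Psi .$$

*Step 4: restarting.* After a change at $\nu$, run $\tau$ from the first multiple of $d_\alpha$ that is at least $\nu$. After a miss, run it again from the next unused multiple. These runs are i.i.d. and independent of $\mathcal F_{\nu-1}$, and each is preceded by at most $d_\alpha-1$ idle steps. By Wald's identity and (11),
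$$D_\mu(N_A)\le\frac{d_\alpha-1+\mathbf E\tau}{1-e^{-\delta^2L/2}}.$$
Eventually $I(d_\alpha-1)\le\delta\Psi$, and $be^{-\delta^2L/2}\to0$. So (10) gives
$$I\,D_\mu(N_A)\le\log(A\rho^2)+(\lambda^5+\delta+o(1))\Psi .$$
The sequence $\mu$ and the integer $q$ were arbitrary, so the upper bound holds uniformly on $\Theta(r,\rho)$. Choosing $(r_0,\rho_0)=(r,\rho)$ gives the upper bound on $\mathcal D$ with no further condition. Pollak's delay is at most Lorden's, so it obeys the same bound.

### B. Three lemmas for the lower bound

Let $\mathbf E_\infty T\ge A$. If $\mathbf E_\infty T=\infty$, replace $T$ by $T\wedge m$ for a large $m$. This preserves the constraint and increases neither delay, so we may assume $\mathbf E_\infty T<\infty$.

Following the integrated delay criterion of Pollak and Tartakovsky [25], define a probability law for $\nu$ and the data by
$$\mathbf Q_\mu(\{\nu\}\times E)=\mathbf P_{\mu,\nu}(E\cap\{T\ge\nu\})/\mathbf E_\infty T .$$
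Under $\mathbf Q_\mu$, the law of $(\nu,X_1,\ldots,X_{\nu-1})$ does not depend on $\mu$. The later observations are independent of it and are i.i.d. normal with mean $\mu$.

Put $S=T-\nu+1$ and $\bar D_\mu=\mathbf E_{\mathbf Q_\mu}S$. This is an average of conditional delays, so it is at most both Pollak's and Lorden's delay. It suffices to bound $\bar D_\mu$ from below.

For each $n$, the statistic $n^{-1/2}(X_\nu+\dots+X_{\nu+n-1})$ is sufficient for $\mu$ given $\nu$ and the data up to time $\nu+n-1$. So there is a function $\varphi_n:\mathbb R^K\to[0,1]$ with
$$\mathbf Q_\mu(S\le n)=\mathbf E\varphi_n(\sqrt n\mu+Z),\qquad\mathbf E\varphi_n(Z)=\frac{\mathbf E_\infty(T\wedge n)}{\mathbf E_\infty T}\le\frac nA.\tag{12}$$
This is an averaged form of Lai's window argument [3].

**Lemma 2.** *If $I=I(\mu)>0$ and $\bar D_\mu<\infty$, then*
$$I\bar D_\mu\ge\log(AI)+\mathrm{KL}\big(\mathbf Q_\mu|_{\mathcal F_T}\,\big\|\,\mathbf P_\infty|_{\mathcal F_T}\big)-6-I/2 .$$

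*Proof.* Let $R^\mu_n=\sum_{m\le n}\Lambda^\mu_{n,m}$. On $\mathcal F_T$, the density of $\mathbf Q_\mu$ relative to $\mathbf P_\infty$ is $R_T^\mu/\mathbf E_\infty T$. So the divergence is at most $\mathbf E_{\mathbf Q_\mu}\log R^\mu_T-\log A$.

With empty products equal to one, define
$$C_n=\max_{0\le j\le n}\big(\log\Lambda^\mu_{n,n-j+1}+jI/2\big),\qquad C'=\sup_{j\ge0}\big(jI/2-\log\Lambda^\mu_{\nu+j-1,\nu}\big).$$
Summing two geometric series gives
$$\frac{R^\mu_T}{\Lambda^\mu_{T,\nu}}\le R^\mu_{\nu-1}+\sum_{j\ge0}\frac1{\Lambda^\mu_{\nu+j-1,\nu}}\le\Big(1+\frac4I\Big)e^{C_{\nu-1}+C'}.\tag{13}$$

Under $\mathbf Q_\mu$, $C'$ is the maximum of a random walk with $N(-I/2,2I)$ steps. Thus $\mathbf Q_\mu(C'>x)\le e^{-x/2}$, and the mean of $C'$ is at most $2$.

Under $\mathbf P_\infty$, $C_n=(C_{n-1}+\xi_n)^+$, where the steps $\xi_n$ have that same normal law. Hence
$$\mathbf E_\infty(C_n^2-C_{n-1}^2\mid\mathcal F_{n-1})\le-IC_{n-1}+2I+I^2/4 .$$
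Sum up to $T\wedge m$ and let $m\to\infty$. This gives
$$\mathbf E_{\mathbf Q_\mu}C_{\nu-1}=\frac{\mathbf E_\infty\sum_{n=1}^TC_{n-1}}{\mathbf E_\infty T}\le2+\frac I4 .$$
Finally, $\mathbf E_{\mathbf Q_\mu}\log\Lambda^\mu_{T,\nu}=I\bar D_\mu$ by Wald's identity. Take logarithms and expectations in (13), and use $\log(4+I)\le2+I/4$. ∎

The next lemma is a Fano-type argument. At the alarm time the data identify $\mu$, and Lemma 2 charges this information to the delay.

**Lemma 3.** *For each $\delta\in(0,1)$ there is $C_\delta\ge1$ with the following property. Let $\mathcal C\subset\Theta(r,\rho)$ be a finite set of at least two points, with pairwise distances at least $\Delta\rho$. If $L\ge C_\delta(1+\rho^2)$ and $L\Delta^2\ge C_\delta\log|\mathcal C|$, then*
$$\max_{\mu\in\mathcal C}I(\mu)\bar D_\mu\ge\min\big\{2L,\ \log(A\rho^2)+(1-\delta)\log|\mathcal C|-8-\rho^2\big\}.$$

*Proof.* Assume that the left side is below $2L$. Put $n_0=\lfloor L/(8\rho^2)\rfloor$ and $n_1=\lceil120n_0/\delta\rceil$. For large $C_\delta$ we have $n_0\ge L/(10\rho^2)$, so $\bar D_\mu\le40n_0$ on $\mathcal C$. Markov's inequality gives $\mathbf Q_\mu(S>n_1)\le\delta/3$.

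Also $n_0/A\le t/(A\rho^2)=e^{-L}$ and $n_0|\mu|^2\le L/2$. By (12) and the Cauchy–Schwarz inequality,
$$\mathbf Q_\mu(S\le n_0)\le\big(e^{-L}e^{n_0|\mu|^2}\big)^{1/2}\le e^{-L/4}\le\delta/3 .$$

Let $\hat\mu$ be a point of $\mathcal C$ nearest to the average of $X_{T-n_0+1},\ldots,X_T$, or a fixed point of $\mathcal C$ if $T<n_0$. It is $\mathcal F_T$-measurable.

Suppose that $n_0<S\le n_1$ and $\hat\mu=\mu'\ne\mu$. Project the post-change noise on the unit vector in the direction $\mu'-\mu$. Its sum over the last $n_0$ steps is at least $n_0\Delta\rho/2$. So one of its first $n_1$ partial sums has absolute value at least $n_0\Delta\rho/4$. By the Gaussian maximal inequality and a union bound over $\mu'$, this has probability at most
$$2|\mathcal C|\exp\Big\{-\frac{n_0^2\Delta^2\rho^2}{32n_1}\Big\}\le2|\mathcal C|\exp\Big\{-\frac{\delta L\Delta^2}{40000}\Big\}\le\frac\delta3$$
for large $C_\delta$.

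Hence $\mathbf Q_\mu(\hat\mu=\mu)\ge1-\delta$ for every $\mu\in\mathcal C$. On the other hand, some $\mu\in\mathcal C$ has $\mathbf P_\infty(\hat\mu=\mu)\le1/|\mathcal C|$. For that $\mu$, data processing bounds the divergence in Lemma 2 below by $(1-\delta)\log|\mathcal C|-\log2$. Conclude using $\rho^2/2\le I(\mu)\le2\rho^2$. ∎

The last lemma replaces the average constraints in the definition of $\Gamma_r$ by exact ones.

**Lemma 4.** *Fix $0<\delta\le1/10$ and let $L\to\infty$. Eventually there is a law $\Pi$ on $\{\theta\in\mathbb R^K:\|\theta\|_0\le r,\ (1-4\delta)t\le|\theta|^2\le t\}$ such that*
$$\mathrm{KL}(\Pi*\gamma\,\|\,\gamma)\le(1-\delta/4)L .$$

*Proof.* By passing to subsequences, it suffices to treat constant $r$ and $r\to\infty$.

*Constant $r$.* Take $r$ disjoint blocks of $k=\lfloor K/r\rfloor$ coordinates, and put $u=(1-\delta)t/r$. Independently in each block, place the value $\sqrt u$ at a uniformly chosen position.

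Apply Jensen's inequality to the unaffected coordinates, and then (3) with $p=\delta/2$. The divergence of one block is at most
$$\mathbf E\log\big(1+k^{-1}e^{u/2+\sqrt uZ}\big)\le O(1)+\big((1+\delta/2)u/2-\log k\big)^+ .$$
By (1), $t/2\le L+r\log k+O(\log t)$. So eventually $(1-\delta/2)t/2\le(1-\delta/3)(L+r\log k)$. The total divergence is therefore at most $(1-\delta/3)L+O(1)$.

*The case $r\to\infty$.* For every fixed $r_1$, (2) with $p=1$ eventually gives $1\le L\le H_{r_1}(t)\le(r_1^2/K)e^{t/r_1}$. Hence $\log K=o(t)$, and $U_m(t)=o(t)$ for the constant $m=\delta^{-4}$.

Let $\vartheta\sim\pi=(1-\delta)\pi_{r,t}+\delta\,\delta_0$. By convexity, $KJ(\pi)\le(1-\delta)L$. Let $E=\{\vartheta^2>t/m\}$, so that $\mathbf P(E)\le m/K$. Let $\pi'$ be the law of $\vartheta1_{E^c}$, and put $t'=K\,\mathbf E[\vartheta^21_E]$. We claim that
$$J(\pi')\le J(\pi),\qquad KJ(\pi')\le KJ(\pi)-t'/2+o(t).\tag{14}$$

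For the first inequality, note that $g(\theta)=\mathbf E\log f_{\pi'}(\theta+Z)$ is even and convex, and so is smallest at $0$. Thus $J(\pi)\ge\int g\,d\pi\ge\int g\,d\pi'=J(\pi')$.

For the second, condition the mutual information $\mathcal I(\pi)$ on $1_E$. By concavity, the contribution of $E^c$ is at most $\mathcal I(\pi')$. As in the proof of (1), the entropy of $1_E$ and the contribution of $E$ total at most $U_m(t)/K$. So $K\mathcal I(\pi)\le K\mathcal I(\pi')+o(t)$, which is the claim.

Now set $\theta_1=\sqrt{(t'-\delta t)^+}$, and draw $\theta_2,\ldots,\theta_K$ independently from $\pi'$. The divergence of $\theta+Z$ from $\gamma$ is $\theta_1^2/2+(K-1)J(\pi')$. This is eventually at most $(1-\delta)L$, by the first part of (14) if $t'\le\delta t$ and by the second otherwise.

The mean of $|\theta|^2$ lies in $[(1-2\delta)t-t/K,\ (1-\delta)t]$, and its variance is at most $t^2/m$. The mean of $\|\theta\|_0$ is at most $1+(1-\delta)r$, and its variance is at most $r$. By Chebyshev's inequality, $\theta$ eventually lies in the required set with probability $a\ge1-2\delta^2$.

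Let $\Pi$ be the law of $\theta$ conditioned on that set. For any laws $P_1,P_2$,
$$\mathrm{KL}(aP_1+(1-a)P_2\,\|\,\gamma)\ge a\,\mathrm{KL}(P_1\|\gamma)-\log2 .$$
Hence $\mathrm{KL}(\Pi*\gamma\|\gamma)\le\{(1-\delta)L+\log2\}/(1-2\delta^2)$, which is eventually at most $(1-\delta/4)L$. ∎

### C. The lower bound

Write $U=U_r(t)$. Passing to a subsequence, we may assume that either $U=o(t)$ or $t=O(U)$. Fix $0<\delta\le1/10$. All estimates below are uniform in $T$.

*Case 1: $U=o(t)$.* Then $t\sim2L$, $t/r\to\infty$, $U/r\to\infty$ and $\rho^2=o(U)$. Put
$$m=\big\lfloor\sqrt{\delta L/(C_\delta U)}\big\rfloor\to\infty .$$
Take $r$ disjoint blocks of $\lfloor K/r\rfloor$ coordinates. In each block choose one position and one amplitude $\rho(1+l/m)/\sqrt r$, with $1\le l\le m$. This identifies words of length $r$, over an alphabet of size $a=m\lfloor K/r\rfloor$, with points of $\Theta(r,\rho)$. Distinct letters contribute at least $\rho^2/(rm^2)$ to the squared distance.

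A Hamming ball of radius $\delta r$ contains at most $2^ra^{\delta r}$ words. The greedy Gilbert–Varshamov construction therefore gives a code $\mathcal C$ with minimum Hamming distance above $\delta r$ and
$$2^{-r}a^{(1-\delta)r}\le|\mathcal C|\le a^r .$$
Its points are $\Delta\rho$-separated, with $\Delta^2=\delta/m^2$.

Since $m^2\le t/r$, we have $\log|\mathcal C|\le U\le L\Delta^2/C_\delta$, so Lemma 3 applies. Moreover,
$$r\log a=U-\tfrac r2\log(U/r)+O(r)=(1-o(1))U,$$
and eventually $2L\ge L+\log t+U=\log(A\rho^2)+U$. Letting $\delta\downarrow0$ after the limit, we obtain
$$\sup_{\mu\in\Theta(r,\rho)}I(\mu)\bar D_\mu\ge\log(A\rho^2)+(1-o(1))U.\tag{15}$$
As $U\ge\Psi$, this is the required bound.

*Case 2: $t=O(U)$.* We first check that $\Psi\asymp t$. If $t/r$ is bounded, this follows from (1). If $t/r\to\infty$, then $s=\min\{t,\ r\log(K/r)\}\asymp t$. By (2) with $p=1$, $H_r(s)\le r$, so $\Psi\ge\Gamma_r(s)\ge s/2-r\asymp t$.

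Since $\log(A\rho^2)+\Psi=t/2+\log t$, it now suffices to prove that $\sup_\mu I(\mu)\bar D_\mu\ge(1-o(1))t/2$.

Let $\Pi$ be the law in Lemma 4, and put
$$\lambda=1+\delta,\qquad\beta=\lambda^{-1/2},\qquad n=\Big\lfloor\frac{(1-4\delta)t}{\lambda\rho^2}\Big\rfloor\to\infty .$$
For every $\theta$ in the support of $\Pi$, the vector $\mu=\beta\theta/\sqrt n$ eventually belongs to $\Theta(r,\rho)$. Let $p_*$ be the infimum of $\mathbf Q_\mu(S\le n)=\mathbf E\varphi_n(\beta\theta+Z)$ over these $\theta$. We show that $p_*\to0$, and may assume $p_*>0$.

By (12), $F=e^LO_\beta\varphi_n$ satisfies $\mathbf EF(Z)\le1$. Apply (5) with $p'=0$ and $p=\delta/\lambda$, and use $\varphi_n^p\ge\varphi_n$. This gives
$$\mathbf E\log F(\theta+Z)\ge L+(\lambda/\delta)\log p_* .$$
Integrate with respect to $\Pi$. By the variational formula for relative entropy,
$$(1-\delta/4)L\ge\mathrm{KL}(\Pi*\gamma\|\gamma)\ge L+(\lambda/\delta)\log p_* .$$
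Thus $p_*\le e^{-\delta^2L/(4\lambda)}\to0$. Some $\mu\in\Theta(r,\rho)$ therefore has $\bar D_\mu\ge(1-o(1))n$, and so
$$I(\mu)\bar D_\mu\ge(1-o(1))\,\frac{1-4\delta}{1+\delta}\cdot\frac t2 .$$
Letting $\delta\downarrow0$ completes the proof of Theorem 2. ∎
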